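\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\title[Zero divisors in skein algebras]{Zero divisors in skein algebras of orientable and unorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Przytycki and Sikora proved that the Kauffman bracket skein algebra of an oriented surface over an integral domain has no zero divisors. They conjectured the same for unorientable surfaces other than the projective plane and the Klein bottle. We show that the conjecture holds with exactly one exception: it is false for the connected sum of three projective planes in characteristic $2$. More generally, we decide whether the classical ($q=1$) $G$-skein algebra is a domain for every compact surface, every simply connected semisimple group $G$, and every ground domain. We also identify these algebras with rings of invariants, over any commutative ring, for the torus and for closed surfaces of negative Euler characteristic.
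\end{abstract}

\maketitle

\section{Introduction}

\subsection{Skein algebras}

Let $F$ be a compact connected surface, orientable or not, and let $M$ be the $I$-bundle over $F$ with oriented total space. Fix a commutative ring $R$ and a unit $A\in R$. The module $\cS(F)$ is spanned over $R$ by isotopy classes of framed links in $M$, subject to the Kauffman bracket relations
\[
L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})L.
\]
If $F$ is oriented, stacking links makes $\cS(F)$ an algebra. Przytycki and Sikora proved that it is a domain whenever $R$ is, \cite[Theorem 2]{PS2}.

If $F$ is unorientable, links cannot be stacked, and one takes $A=\pm1$. Crossing changes then have no effect, and disjoint union is a product on $\cS(F)$. Write $N_m$ for the connected sum of $m$ projective planes. Conjecture 5 of \cite{PS2} predicts that the theorem above extends to all unorientable $F\ne N_1,N_2$. Our first result settles it.

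\begin{theorem}\label{main-kb}
Let $F$ be unorientable, let $R$ be an integral domain, and let $A=\pm1$. Then $\cS(F)$ has non-zero zero divisors if and only if
\begin{itemize}
\item[(a)] $F=N_1$ or $F=N_2$, or
\item[(b)] $F=N_3$ and $R$ has characteristic $2$.
\end{itemize}
In case (b), $\cS(F)$ is reduced and has exactly two minimal prime ideals.
\end{theorem}

The case of even negative Euler characteristic was announced in \cite[Theorem 4.7]{PS1}, but it is part of the conjecture in \cite{PS2}. The counterexample (b) is explicit: there are two knots whose product is twice a third one, see (\ref{e-zero}).

\subsection{Skein algebras of higher rank}

Let $G\ne1$ be a split simply connected semisimple group scheme over $\Z$, with split maximal torus $T$ and Weyl group $W$. It acts on $G^n$ by conjugation. Invariants are always those of the group scheme.

The {\em classical $G$-skein algebra} $\cS_G(\pi;R)$ of a group $\pi$ is the commutative $R$-algebra generated by symbols $f(\gamma)$, for $n\ge1$, $f\in R[G^n]^G$ and $\gamma\in\pi^n$, with these relations:
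\begin{itemize}
\item for fixed $\gamma$, the map $f\mapsto f(\gamma)$ is an $R$-algebra homomorphism;
\item $(f\circ u)(\gamma)=f(u(\gamma))$ for every map $u:G^n\to G^{n'}$ given by words.
\end{itemize}
Put $\cS_G(F;R)=\cS_G(\pi_1F;R)$. One can picture $f(\gamma)$ as a bouquet of loops in $F$ with an invariant tensor at its vertex, cf.\ \cite{Si1}. This algebra also represents the $G$-pseudocharacters of V.~Lafforgue, \cite{La,EM,Qu}. For $G=SL_2$ it is the Kauffman bracket skein algebra at $A=\pm1$, by Proposition \ref{kb}.

\begin{theorem}\label{main-G}
Let $F$ be any compact connected surface and let $R$ be an integral domain. Then $\cS_G(F;R)$ has non-zero zero divisors if and only if
\begin{itemize}
\item[(a)] $F=N_1$ or $F=N_2$, or
\item[(b)] $F=N_3$, $R$ has characteristic $2$, and $SL_2$ is a direct factor of $G$.
\end{itemize}
In case (b) the algebra is reduced.
\end{theorem}

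Peng \cite{Pe} recently extended the theorem of Przytycki and Sikora to quantized character varieties of complex simply connected groups. His results concern closed oriented surfaces of genus at least two, in characteristic zero, at generic $q$ and at suitable roots of unity. Theorem \ref{main-G} covers all surfaces and all characteristics. It is confined to $q=1$, and we make no claim about the quantum deformations which exist when $F$ is oriented.

\subsection{Applications to character varieties}

Let $X=\Hom(\pi_1F,G)$ be the representation scheme over $\Z$. Each symbol $f(\gamma)$ defines an invariant function $\rho\mapsto f(\rho(\gamma))$ on $X$.

\begin{theorem}\label{main-char}
Let $F$ be closed and let $R$ be any commutative ring.\\
(1) If $\chi(F)<0$, then $\cS_G(F;R)\to R[X]^G$ is an isomorphism.\\
(2) If $F$ is the torus, then evaluation on $T\times T\subset X$ is an isomorphism $\cS_G(F;R)\to R[T\times T]^W$.\\
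In both cases $\cS_G(F;\Z)$ is torsion-free.
\end{theorem}

For general groups $\pi$, the map in (1) is known to induce an adequate homeomorphism of spectra, \cite{EM}. This makes it an isomorphism in characteristic zero, but it allows torsion over $\Z$ and nilpotents in characteristic $p$. Those are what we have to exclude. An analogue of (1) for Langlands parameters is due to Fargues and Scholze, \cite[Ch.~VIII]{FS}.

Over $\C$, the isomorphism (2) was derived by Li, Nadler and Yun from a form of Langlands duality, \cite{LNY}. Sempliner and Yang \cite{SY} prove normality of the commuting scheme under restrictions on the characteristic. Our proof of (2) uses neither work and needs no such restriction.

For the components of $X$ in characteristic zero and type $A$, see \cite{RBC,BC}. For reducedness over $\C$ in the orientable case, see \cite{CM,Si2}. The method of counting points of $X$ over finite fields, which we use in Section \ref{s-rep}, is that of Liebeck and Shalev, \cite{LS2}.

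\subsection{Comparison with the Kauffman bracket}\label{ss-basic}

The ring $\Z[G^n]^G$ is finitely generated, \cite{Se}, and $R[G^n]^G=\Z[G^n]^G\otimes R$, \cite[Lemma 2.7]{EM}, \cite[\S2]{Qu}. Hence
\[
\cS_G(\pi;R)=\cS_G(\pi;\Z)\otimes R.
\]
If $x_1,\dots,x_m$ generate $\pi$, then $f\mapsto f(x_1,\dots,x_m)$ maps $R[G^m]^G$ onto $\cS_G(\pi;R)$. In particular, $\cS_G(F;\Z)$ is Noetherian. If the $x_i$ generate $\pi$ freely, this map is an isomorphism, with inverse given by evaluation on representations.

\begin{proposition}\label{kb}
If $A=\pm1$, then $\cS(F)\simeq\cS_{SL_2}(F;R)$.
\end{proposition}

\begin{proof}
Let $\mathcal K(\pi)$ be the commutative ring generated by symbols $[\gamma]$, $\gamma\in\pi$, with $[1]=2$ and $[\gamma][\delta]=[\gamma\delta]+[\gamma\delta^{-1}]$. For $A=-1$ we have $\cS(F)\simeq\mathcal K(\pi_1F)\otimes R$, a knot $\gamma$ corresponding to $-[\gamma]$, \cite{PS1}. A spin structure on $M$ identifies the algebras for $A=1$ and $A=-1$, \cite{Ba}. So we must show that $[\gamma]\mapsto\tr(\gamma)$ is an isomorphism $\mathcal K(\pi)\to\cS_{SL_2}(\pi;\Z)$.

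Suppose first that $\pi$ is free of rank $n$. Then $\mathcal K(\pi)$ has a $\Z$-basis of multi-curves in a planar surface, and the map is injective over $\C$, \cite{PS1,CM}. Hence it is injective. By Donkin's theorem \cite{Do}, the conjugation invariants of $n$ generic $2\times2$ matrices $x_i$ over $\Z$ are generated by traces and determinants of words. The polynomial ring in their entries has a good filtration, so it has no higher $SL_2$-cohomology. Divide it successively by the invariant non-zero-divisors $\det x_i-1$. By the long exact sequence, each step preserves this vanishing and is onto on invariants. Thus traces generate $\Z[SL_2^n]^{SL_2}$, and our map is onto.

For arbitrary $\pi$, a tuple $\gamma\in\pi^n$ now gives a homomorphism $\Z[SL_2^n]^{SL_2}\to\mathcal K(\pi)$. These homomorphisms respect the defining relations of $\cS_{SL_2}(\pi;\Z)$, and together they give the inverse map.
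\end{proof}

\subsection{Reduction to algebraically closed fields}

From now on $k$ is an algebraically closed field and $d$ is the dimension of $G_k$. For closed $F\ne S^2$, the group $\pi_1F$ has $m=2-\chi(F)$ generators and one relator. We derive the results above from the following four statements.

\begin{theorem}\label{comp-k}
Let $\pi=\langle x_1,\dots,x_m\mid r\rangle$. If $\Hom(\pi,G)_k$ has dimension $(m-1)d$, then $\cS_G(\pi;k)\to k[\Hom(\pi,G)]^G$ is an isomorphism.
\end{theorem}

\begin{theorem}\label{torus-k}
The map $\cS_G(\Z^2;k)\to k[T\times T]^W$ is an isomorphism.
\end{theorem}

\begin{theorem}\label{rep-k}
Let $F$ be closed with $m\ge3$. Then $X_k$ is reduced of pure dimension $(m-1)d$. It is irreducible unless $F=N_3$, $\operatorname{char}k=2$ and $SL_2$ is a factor of $G$. In that case, for $G=SL_2$, it has two components.
\end{theorem}

\begin{proposition}\label{small}
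Neither $\cS_G(N_1;K)$ nor $\cS_G(N_2;K)$ is a domain, for any field $K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main-char}]
Let $S=\cS_G(F;\Z)$. Let $O=\Z[X]$ in case (1) and $O=\Z[T\times T]$ in case (2). The ring $O$ is torsion-free. Indeed, in case (1) the scheme $X$ is locally cut out of $G^m$ by $d$ equations, and its fibers have codimension $d$ by Theorem \ref{rep-k}, so it is flat over $\Z$.

The invariants in $O\otimes R$ form the kernel of $\delta\otimes R$ for a map $\delta:O\to O'$, where $O'$ is $O\otimes\Z[G]$ or $\bigoplus_{w\in W}O$. By Theorems \ref{comp-k}--\ref{rep-k}, the complex
\begin{equation}\label{e-exact}
0\to S\to O\to O'
\end{equation}
becomes exact over every $k$, hence over $\Q$ and over every $\F_p$.

The kernel $I$ of $S\to O$ is therefore a torsion ideal. It is finitely generated, so $nI=0$ for some $n>0$. Injectivity modulo $p$ gives $I\subset pS$, and so $I=pI$, because $O$ is torsion-free. Hence $I=nI=0$, and $S$ is torsion-free. Exactness modulo all primes shows that $O/S$ is torsion-free. Exactness over $\Q$ then shows that $O/S\to O'$ is injective, and exactness modulo all primes shows that its cokernel is torsion-free. Thus (\ref{e-exact}) is exact and stays exact after tensoring with any $R$.
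\end{proof}

\begin{proof}[Proof of Theorems \ref{main-kb} and \ref{main-G}]
Let $K$ be the fraction field of $R$ and $k$ its algebraic closure. If $\partial F\neq\emptyset$ or $F=S^2$, then $\pi_1F$ is free, and $\cS_G(F;R)$ is a subring of a domain $R[G^n]$. The algebra $\cS_G(F;K)$ is a non-zero localization of $\cS_G(F;R)$, so Proposition \ref{small} settles $N_1$ and $N_2$.

For the remaining surfaces, Theorem \ref{main-char} shows that $\cS_G(F;R)$ embeds in $\cS_G(F;k)$, and hence in $k[T\times T]$ or in $k[X]$. By Theorem \ref{rep-k} it is reduced, and it is a domain outside case (b). In case (b) with $G=SL_2$, it embeds in a product of two domains, so it has at most two minimal primes.

It remains to find zero divisors in case (b). Write
\[
\pi_1N_3=\langle a,b,c\mid aba^{-1}b^{-1}=c^2\rangle,
\]
and let $\tr$ be the trace in an $SL_2$ factor of $G$. Since $c^2b=aba^{-1}$,
\begin{equation}\label{e-zero}
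\tr(c)\cdot\tr(cb)=\tr(c^2b)+\tr(b)=2\tr(b),
\end{equation}
which is $0$ in characteristic $2$. The factor $\tr(cb)$ is non-zero on the representation with $a=c=1$ and $b$ generic. The factor $\tr(c)$ is non-zero on the non-empty set $X^\circ$ of Section \ref{s-rep}. This proves Theorem \ref{main-G} and, by Proposition \ref{kb}, Theorem \ref{main-kb}.
\end{proof}

The proof in \cite{PS2} filters skeins by intersection numbers and computes leading terms in annuli. We also work in an annulus, with dominant weights in place of intersection numbers. Theorems \ref{comp-k} and \ref{torus-k} both rest on the resulting Proposition \ref{generation}.

\section{Weights in annuli}\label{s-annulus}

In Sections \ref{s-annulus}--\ref{s-rep} all groups and schemes are over $k$. Fix positive roots and a rational $W$-invariant inner product on the weight lattice. The words ``length'' and ``shorter'' refer to it. If $\mu<\lambda$ are dominant, then $\mu$ is shorter than $\lambda$.

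Let $\nabla(\lambda)$ be the dual Weyl module of highest weight $\lambda$. A {\em good filtration} is a filtration with such quotients. Put $\lambda^*=-w_0\lambda$. We use the following facts, \cite[II.4.13, II.4.20, II.4.21, II.E]{Ja}.
\begin{itemize}
\item Modules with good filtrations have no higher $G$-cohomology, and they are closed under tensor products.
\item List the dominant weights $\lambda_1,\lambda_2,\dots$ by non-decreasing length. The $G\times G$-module $k[G]$ is a union of submodules $0=C_0\subset C_1\subset\cdots$ with $C_i/C_{i-1}=\nabla(\lambda_i)\otimes\nabla(\lambda_i^*)$.
\item The indecomposable tilting module $V_\lambda$ and its dual $V_{\lambda^*}$ have good filtrations. The weight $\lambda$ occurs once in $V_\lambda$, and all weights outside $W\lambda$ are shorter. The space $\Hom_G(V_\lambda,\nabla(\lambda))$ is spanned by a surjection whose kernel has a good filtration.
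\end{itemize}

For a connected subgroup $H\supset T$ of $G$, let $\cD(H)$ be the bounded derived category of coherent sheaves on $H$ equivariant under conjugation. Since $H$ is smooth and affine, its objects are perfect, and
\[
\Hom(K,K'[i])=H^i(H,K^\vee\otimes K').
\]
Restrictions and tensor products are derived. We write $\langle K\rangle$ for the smallest subcategory containing $K$ and closed under shifts, cones and direct summands.

Put $\cO_V=k[G]\otimes V$ and $\cO_\lambda=\cO_{V_\lambda}$. A morphism $\cO_V\to\cO_{V'}$ is an equivariant map $G\to\Hom_k(V,V')$. It may be thought of as a skein in an annulus with two endpoints, colored $V$ and $V'$.

Call a bounded complex {\em standard} if its terms are finite sums of objects $\cO_\lambda$. By the facts above, there are no higher Ext groups between the $\cO_\lambda$. Hence morphisms in $\cD(G)$ between standard complexes are chain maps up to homotopy. Let $\cT_s\subset\cD(G)$ consist of the direct summands of standard complexes built from the $\cO_\lambda$ with $|\lambda|\le s$. It follows that $\cT_s$ is closed under shifts, cones and direct summands.

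For $K\in\cD(H)$, the restriction $K|_T$ splits according to the characters of $T$. The characters whose summands are non-zero are the {\em weights} of $K$. For $H=G$ they form a finite $W$-invariant set. The groups $H$ which we use are Levi subgroups of $G$ and their parabolic subgroups. In these groups, every non-empty closed conjugation-invariant set meets $T$. Applying this to the support of $K$, we see that
\begin{equation}\label{e-detect}
K|_T=0\quad\text{implies}\quad K=0.
\end{equation}

\begin{proposition}\label{generation}
If all weights of $K\in\cD(G)$ have length at most $s$, then $K\in\cT_s$.
\end{proposition}

Generation of $\cD(G)$ by the objects $\cO_V$, without the bound on weights, is proved in \cite[\S VIII.5]{FS}. We need the bound for the torus. Our induction on weights follows the pattern of \cite{Be,SV}, and the next lemma is a standard weight argument, cf.\ \cite{HL}.

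Let $H\supset T$ be a Levi subgroup of $G$, possibly $G$ itself, and let $\xi$ be a cocharacter of $T$. The {\em degree} of a weight $\mu$ is $\langle\mu,\xi\rangle$. Let $P=LU\subset H$ be the parabolic subgroup in which $L$ centralizes $\xi$ and $U$ has the roots of negative degree. Let $\mathrm{pr}:P\to L$ be the projection. Objects of $\cD(L)$ split according to degree.

\begin{lemma}\label{contract}
Suppose that the weights of $K\in\cD(P)$ have degree at most $n$, and that $E\in\cD(L)$ has degree $n$. Then restriction
\[
\Hom_{\cD(P)}(K,\mathrm{pr}^*E)\to\Hom_{\cD(L)}(K|_L,E)
\]
is bijective.
\end{lemma}

\begin{proof}
Let $N=K^\vee\otimes\mathrm{pr}^*E$, which we may assume is non-zero. Its weights have non-negative degrees. The ring $k[P]$ is non-negatively graded by $\xi$, with $k[L]$ in degree $0$. Let $e$ be the lowest degree occurring in the cohomology modules of $N$. Then $N$ has a graded free resolution generated in degrees $\ge e$, so $N\to N|_L$ is a quasi-isomorphism in degrees $\le e$. In particular, $N|_L$ is non-zero in degree $e$, and $e\ge0$ by (\ref{e-detect}). As $L$-cohomology depends only on the part of degree $0$, we get $H^*(L,N)=H^*(L,N|_L)$.

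Let $N'$ be a $P$-module with non-negative degrees. Its Hochschild complex $N'\otimes k[U]^{\otimes\bullet}$ shows that the degree $0$ part of $H^i(U,N')$ is that of $N'$ for $i=0$, and is zero for $i>0$. Thus $H^*(P,N')=H^*(L,N')$. Applying this to the cohomology modules of $N$ gives $H^*(P,N)=H^*(L,N)=H^*(L,N|_L)$.
\end{proof}

Let $Y=H/P$ and
\[
\widetilde H=\{(h,y)\in H\times Y:\ hy=y\}=H\times^PP,
\]
with its proper projection $\psi:\widetilde H\to H$. Equivariant sheaves on $\widetilde H$ are the same as $P$-equivariant sheaves on $P$. So $R\psi_*$ is right adjoint to the restriction $\cD(H)\to\cD(P)$. For $E\in\cD(L)$ put
\[
I(E)=R\psi_*\mathrm{pr}^*E.
\]
The counit of the adjunction restricts to a natural map $\ve_E:I(E)|_T\to E|_T$.

For $t\in T$, the fixed scheme $Y^t$ is smooth. Its components are the orbits of the $T$-fixed points under the connected centralizer $Z$ of $t$ in $H$. They are flag varieties of the reductive group $Z$.

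\begin{lemma}\label{fiber}
Let $\lambda$ be a character of $L$, and let $\cL$ be the line bundle on $Y$ with fiber $\lambda$ at the base point. The derived fiber of $I(k[L]\otimes\lambda)$ at $t\in T$ is, $T$-equivariantly, the hypercohomology of a complex on $Y$ whose $(-i)$-th cohomology sheaf is $\Omega^i_{Y^t}\otimes\cL$.
\end{lemma}

\begin{proof}
The scheme $\widetilde H$ is the preimage of the diagonal $\Delta$ under the smooth map $(h,y)\mapsto(hy,y)$. By base change, the fiber is the hypercohomology of $\cO_\Gamma\otimes^{\mathbf L}\cO_\Delta\otimes\cL$, where $\Gamma$ is the graph of $t$. The smooth subvarieties $\Gamma$ and $\Delta$ meet in the smooth scheme $Y^t$. So their Tor sheaves are the exterior powers of the dual of the excess bundle. That bundle is the cokernel of $1-dt$ on the tangent bundle of $Y$ along $Y^t$. Since $t$ is semisimple, it is the tangent bundle of $Y^t$.
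\end{proof}

\begin{lemma}\label{descent}
If $0$ is the only weight of $E\in\cD(H)$, then $E\in\langle k[H]\rangle$.
\end{lemma}

\begin{proof}
Take $\xi$ regular, so that $P$ is a Borel subgroup and $L=T$. We first check the familiar formula
\begin{equation}\label{e-springer}
R\psi_*\cO_{\widetilde H}=k[H]\otimes_{k[T]^{W_H}}k[T],
\end{equation}
where $W_H$ is the Weyl group of $H$. Flag varieties have $H^j(\Omega^i)=0$ for $i\ne j$ in every characteristic, \cite[II.6.18]{Ja}. By Lemma \ref{fiber}, the derived fibers of the left side at points of $T$ have only $H^0$. The support of the highest non-zero $R^j\psi_*\cO_{\widetilde H}$ meets $T$, so $j=0$.

The derived group $H'$ of $H$ is simply connected. By \cite{St1}, the map $H\to T/W_H$ is smooth at regular elements, and the other elements have codimension at least $2$. (This is stated there for $H'$. It passes to $H$, because the fibers of the smooth map $H\to H/H'$ are central translates of $H'$.) Moreover, $k[T]$ is free over $k[T]^{W_H}$, \cite{St2}. So $H\times_{T/W_H}T$ is finite and flat over $H$, hence Cohen--Macaulay, and it is smooth in codimension one. It is therefore normal. The natural map to it from $\widetilde H$ is proper, and is an isomorphism over the elements whose centralizer is a maximal torus. Zariski's main theorem gives (\ref{e-springer}).

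Thus $R\psi_*\cO_{\widetilde H}$ is a direct sum of copies of the equivariant sheaf $k[H]$. By Lemma \ref{contract}, the identity of $E|_T$ lifts to a map $E|_P\to\mathrm{pr}^*(E|_T)$. This map is an isomorphism by (\ref{e-detect}). Now $E|_T$ is a perfect complex with trivial action on an affine variety, so it lies in $\langle k[T]\rangle$. Hence
\[
E\otimes R\psi_*\cO_{\widetilde H}=R\psi_*(E|_P)\in\langle R\psi_*\cO_{\widetilde H}\rangle=\langle k[H]\rangle,
\]
and $E$ is a direct summand of the left side.
\end{proof}

Now take $H=G$ and a dominant weight $\lambda$. Choose $\xi$ so that $\langle\,\cdot\,,\xi\rangle$ is a positive multiple of $(\,\cdot\,,\lambda)$. Then $\lambda$ is a character of $L$, and $W_L$ is the stabilizer $W_\lambda$ of $\lambda$. By the Cauchy--Schwarz inequality, every weight $\mu\ne\lambda$ with $|\mu|\le|\lambda|$ has smaller degree than $\lambda$. Put
\[
D_\lambda=I(k[L]\otimes\lambda).
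\]
The projection of $V_\lambda$ onto its highest weight line is $P$-equivariant. By adjunction it gives a map $\theta$, which we complete to a triangle
\begin{equation}\label{e-triangle}
K_\lambda\to\cO_\lambda\xrightarrow{\ \theta\ }D_\lambda\to K_\lambda[1].
\end{equation}

\begin{lemma}\label{leading}
The weights of $D_\lambda$ outside $W\lambda$ are shorter than $\lambda$, and $\ve:D_\lambda|_T\to k[T]\otimes\lambda$ is an isomorphism in weight $\lambda$. All weights of $K_\lambda$ are shorter than $\lambda$.
\end{lemma}

\begin{proof}
The first two claims can be checked on derived fibers at points $t\in T$, using Lemma \ref{fiber}. Consider the component of $Y^t$ through $wP$, for $w\in W$. Declare a root $\alpha$ of $Z$ positive if $w^{-1}\alpha$ is positive. Let $\rho$ be the half-sum of these roots. The weight $\lambda'=w\lambda$ is dominant for $Z$.

Let $i>0$. The pullback of $\Omega^i\otimes\cL$ to the full flag variety of $Z$ has the same cohomology. It is filtered by line bundles of weights $\nu=\lambda'-\Sigma$, where $\Sigma$ is a sum of $i$ distinct positive roots $\alpha$ with $(\lambda',\alpha)>0$. Choose $v$ in the Weyl group of $Z$ with $v(\nu+\rho)$ dominant. We apply the strong linkage principle \cite[II.6.13]{Ja}, or Bott's theorem in characteristic zero. It shows that the highest weight $\mu$ of any composition factor of the cohomology of this line bundle satisfies
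\[
\mu\le v(\nu+\rho)-\rho=v\lambda'+\bigl(v(\rho-\Sigma)-\rho\bigr).
\]
Here $v\lambda'\le\lambda'$. Also $v(\rho-\Sigma)\le\rho$, since it is a half-sum of the positive roots taken with signs. So $\mu\le\lambda'$. Equality would force $v\lambda'=\lambda'$ and $v(\rho-\Sigma)=\rho$, hence $(\lambda',\Sigma)=0$, which is false. Thus the terms with $i>0$ contribute only weights shorter than $\lambda$.

For $i=0$, Kempf's vanishing theorem leaves only the dual Weyl module of $Z$ with highest weight $\lambda'$. Its extreme weights lie in $W\lambda$, and its other weights are shorter. The weight $\lambda$ occurs only for the component containing the base point, and there it occurs once. Evaluation at the base point, which induces $\ve$, is non-zero on it. This proves the first two claims.

The map $\ve\circ\theta|_T$ is the projection onto the highest weight line. So $\theta|_T$ is an isomorphism in weight $\lambda$, and $\lambda$ is not a weight of $K_\lambda$. The last claim follows from $W$-invariance.
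\end{proof}

\begin{proof}[Proof of Proposition \ref{generation}]
If $K$ has no weights, it is zero. Otherwise we may assume that $s$ is the largest length of a weight of $K$. We use induction on $s$, and then on the number of weights of length $s$. Let $\lambda$ be a dominant weight of $K$ of length $s$, with $P$ and $L$ as above. By Lemma \ref{leading} and induction, $K_\lambda\in\cT_s$. Hence $D_\lambda\in\cT_s$.

Let $E$ be the summand of $K|_L$ of degree $\langle\lambda,\xi\rangle$. Its only weight is $\lambda$. By Lemma \ref{descent}, applied to $L$, we have $E\in\langle k[L]\otimes\lambda\rangle$. Therefore $I(E)\in\langle D_\lambda\rangle\subset\cT_s$. The first two claims of Lemma \ref{leading} are inherited by shifts, cones and summands, so they hold for $I(E)$ and $\ve_E$.

By Lemma \ref{contract} and adjunction, the projection $K|_L\to E$ gives a map $\phi:K\to I(E)$ such that $\ve_E\circ\phi|_T$ is the projection onto the summand of weight $\lambda$. So $\phi|_T$ is an isomorphism in weight $\lambda$. The cone of $\phi$ then has no weights in $W\lambda$, and each of its weights of length $\ge s$ is a weight of $K$. It lies in $\cT_s$ by induction. Hence so does $K$.
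\end{proof}

\section{Proof of Theorem \ref{comp-k}}

Let $\cB=k[G^m]$, viewed as a $k[G]$-algebra through the word map $r:G^m\to G$, and let $X=r^{-1}(1)$. Let $\eta:k[G]\to k$ be evaluation at $1$, with kernel $J$. Since $X$ has codimension $d$, local equations of $1\in G$ pull back to a regular sequence. So $\cB\otimes^{\mathbf L}_{k[G]}k=k[X]$.

For $K\in\cD(G)$ put
\[
\Psi(K)=H^0(G,\cB\otimes^{\mathbf L}_{k[G]}K).
\]
Then $\Psi(\eta)$ is the restriction $\cB^G\to k[X]^G$. It factors through the surjection $\cB^G\to\cS_G(\pi;k)$. We must show that it is onto, and that its kernel vanishes in $\cS_G(\pi;k)$.

By Proposition \ref{generation}, there are a standard complex $(Q,\partial)$, with terms $Q^j=k[G]\otimes V^j$, and morphisms
\[
k\xrightarrow{\ \iota\ }Q\xrightarrow{\ \kappa\ }k,\qquad\kappa\iota=1.
\]
The modules $\cB\otimes V^j$ have good filtrations. Hence $\Psi(Q)$ is the zeroth cohomology of the complex $(\cB\otimes V^\bullet)^G$.

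We have $\Hom(Q^j,k[i])=H^i(G,(V^j)^*)=0$ for $i>0$, so $\kappa$ is a chain map. It is given by an invariant linear form $\ell$ on $V^0$. Let $\alpha=1\otimes\ell:Q^0\to k[G]$. Then $\eta\alpha$ represents $\kappa$, and so
\[
\alpha\partial(Q^{-1})\subset J.
\]
Every element of $k[X]^G$ is the image under $\Psi(\kappa)$ of a cycle $y\in(\cB\otimes V^0)^G$. It is therefore the restriction of $\alpha(y)\in\cB^G$. This proves surjectivity.

The morphism $\iota\eta:k[G]\to Q$ is also a chain map. It sends $1$ to an invariant cycle $e\in Q^0$. The class function $z=\alpha(e)$ satisfies $z(1)=1$, because $\kappa\iota\eta=\eta$.

Suppose that $f\in\cB^G$ restricts to zero in $k[X]$. Then $\Psi(\iota\eta)(f)=0$, so $f\otimes e=\partial y$ for some $y\in(\cB\otimes V^{-1})^G$. Let $h_0\in(\cB\otimes_kJ)^G$ be the image of $y$ under the $G$-map $\alpha\partial:V^{-1}\to J$. Applying $\alpha$ to $f\otimes e=\partial y$ gives
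\[
f(x)\,z(r(x))=h_0(x,r(x)).
\]
Therefore the function
\[
h(x,g)=h_0(x,g)+f(x)(1-z(g))\ \in k[G^{m+1}]^G
\]
satisfies $h(x,r(x))=f(x)$ and $h(x,1)=0$. The tuples $(x,r(x))$ and $(x,1)$ coincide in $\pi^{m+1}$. So $f$ vanishes in $\cS_G(\pi;k)$. \qed

\section{Proof of Theorem \ref{torus-k}}

Let $f\in\End(\cO_\lambda)$. For $t\in T$, the operator $f(t)$ commutes with $T$. So it acts on the highest weight line of $V_\lambda$ by a scalar $\sigma(f)(t)$. The next lemma plays the role of the description of reduced annular skeins by twisting numbers in \cite[\S3]{PS2}.

\begin{lemma}\label{symbol}
The image of $\sigma$ is $k[T]^{W_\lambda}$. If $\sigma(f)=0$, then $f$ factors through a finite sum of objects $\cO_\mu$ with $|\mu|<|\lambda|$.
\end{lemma}

\begin{proof}
By adjunction and Lemma \ref{contract},
\[
\Hom(\cO_\lambda,D_\lambda)=k[L]^L=k[T]^{W_\lambda},
\]
and $\theta f$ corresponds to $\sigma(f)$. For the same reason, $\Hom(\cO_\mu,D_\lambda[j])=0$ for all $j$ when $|\mu|<|\lambda|$. By Lemma \ref{leading} and Proposition \ref{generation}, $K_\lambda$ is a summand of a standard complex $Q$ built from such $\cO_\mu$.

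If $\sigma(f)=0$, then $f$ factors through $K_\lambda$ by (\ref{e-triangle}), and hence through $Q$. Both factors are chain maps, so $f$ factors through $Q^0$.

The triangle (\ref{e-triangle}) also gives $\Hom(\cO_\mu,K_\lambda[j])=0$ for $j>0$ and $|\mu|<|\lambda|$. So the retraction $Q\to K_\lambda$ vanishes on the subcomplex $Q^{\ge1}$, and $K_\lambda$ is a summand of $Q/Q^{\ge1}$. There are no non-zero chain maps from $\cO_\lambda$ to $(Q/Q^{\ge1})[1]$. Hence $\Hom(\cO_\lambda,K_\lambda[1])=0$, and every map $\cO_\lambda\to D_\lambda$ has the form $\theta f$.
\end{proof}

For $f\in\End(\cO_V)$, define $\tau(f)\in k[G^2]^G$ by
\[
\tau(f)(a,b)=\tr_V(f(a)\,b).
\]
This corresponds to closing up the annulus into a torus.

\begin{lemma}\label{span}
The functions $\tau(f)$, for $f\in\End(\cO_\lambda)$ and $\lambda$ dominant, span $k[G^2]^G$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_i$, and consider the matrix coefficient map $V_\lambda\otimes V_\lambda^*\to k[G]$. Every non-zero submodule of $C_j/C_{j-1}$ has the weight $(\lambda_j,\lambda_j^*)$. For $j>i$ this weight does not occur in the source, so the image lies in $C_i$. The highest weight vector has non-zero image, and its weight does not occur in $C_{i-1}$. So the induced map to $C_i/C_{i-1}$ is non-zero.

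Up to a scalar, it is therefore the tensor product of the surjections $V_\lambda\to\nabla(\lambda)$ and $V_{\lambda^*}\to\nabla(\lambda^*)$. Its kernel has a good filtration. Consequently
\[
\End(\cO_\lambda)=(k[G]\otimes V_\lambda\otimes V_\lambda^*)^G\to(k[G]\otimes C_i/C_{i-1})^G
\]
is onto. The lemma follows by induction on $i$.
\end{proof}

From now on, evaluate $\tau(f)$ on the generators $a,b$ of $\Z^2$, and regard it as an element of $\cS_G(\Z^2;k)$. For $f:\cO_V\to\cO_{V'}$ and $h:\cO_{V'}\to\cO_V$, equivariance of $h$ gives
\begin{equation}\label{e-trace}
\tau(hf)=\tr\bigl(f(a)\,b\,h(a)\bigr)=\tr\bigl(f(a)\,h(bab^{-1})\,b\bigr)=\tau(fh).
\end{equation}
The last step applies the invariant function $(x,y,z)\mapsto\tr(f(x)h(y)z)$ to the equal triples $(a,bab^{-1},b)$ and $(a,a,b)$.

Expand functions on $T\times T$ as $\sum_\mu\varphi_\mu(t)\mu(t')$. For $f\in\End(\cO_\lambda)$, the restriction of $\tau(f)$ has $\varphi_\lambda=\sigma(f)$. Its terms outside $W\lambda$ have shorter $\mu$.

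{\em Surjectivity.} A $W$-invariant function has $\varphi_\lambda\in k[T]^{W_\lambda}$. Take a longest dominant $\lambda$ with $\varphi_\lambda\ne0$. By Lemma \ref{symbol}, there is an $f$ with $\sigma(f)=\varphi_\lambda$. Subtracting $\tau(f)$ removes the terms in $W\lambda$ and otherwise changes only shorter ones. After finitely many such steps nothing is left.

{\em Injectivity.} Suppose that $x\ne0$ restricts to zero. By Lemma \ref{span}, write $x=\sum_{|\lambda|\le s}\tau(f_\lambda)$ with $s$ minimal. For $|\lambda|=s$, the coefficient $\varphi_\lambda$ of the restriction of $x$ is $\sigma(f_\lambda)$. So $\sigma(f_\lambda)=0$. By Lemma \ref{symbol} and (\ref{e-trace}), $\tau(f_\lambda)=\tau(f')$, where $f'$ is an endomorphism of a sum of objects $\cO_\mu$ with $|\mu|<s$. Since $\tau(f')$ is the sum of the values of $\tau$ on the diagonal blocks of $f'$, this contradicts the choice of $s$. \qed

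\section{Proof of Theorem \ref{rep-k}}\label{s-rep}

The scheme $X$ for a product of groups is the product of the schemes for the factors. So we may assume that $G$ is almost simple. Write
\[
\pi_1F=\langle a,b,c_1,\dots,c_{m-2}\mid[a,b]=u(c)\rangle,
\]
where $[a,b]=aba^{-1}b^{-1}$ and $u$ is a product of commutators or of squares. Every component of $X$ has dimension at least $(m-1)d$. If equality holds for all of them, $X$ is a local complete intersection. It is then reduced as soon as each component contains a smooth point of $X$.

\begin{lemma}\label{smooth}
The scheme $X$ has a smooth point.
\end{lemma}

\begin{proof}
Up to translation, the differential of the commutator map at $(a,b)$ has image
\[
(\Ad a-1)\g+(\Ad b-1)\g.
\]
Take $a\in T$ with $\alpha(a)\ne1$ for all roots $\alpha$. Then the first summand is the sum of the root spaces. Take $b=\prod x_\alpha(1)$, a product of root elements over the simple roots. For simple $\alpha$, the component of $(\Ad b-1)e_{-\alpha}$ in $\operatorname{Lie}T$ is $\pm h_\alpha$. These vectors span $\operatorname{Lie}T$, since $G$ is simply connected.

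So the commutator map is smooth on a non-empty open set, whose image is open in $G$. The squaring map is dominant too, since its image contains all semisimple elements. Hence $u$ is dominant. We can therefore solve $[a,b]=u(c)$ with the commutator map smooth at $(a,b)$. The projection $X\to G^{m-2}$ is smooth at such a point.
\end{proof}

Suppose first that $(G,m)\ne(SL_2,3)$. For a finite group $\Gamma$, the formulas of Frobenius and Schur give
\[
|\Hom(\pi_1F,\Gamma)|=|\Gamma|^{m-1}\sum_{\chi\in\operatorname{Irr}\Gamma}\nu_\chi\,\chi(1)^{2-m},
\]
with $\nu_\chi\in\{0,\pm1\}$ and $\nu_1=1$. Let $h$ be the Coxeter number of $G$. By \cite[Theorem 1.1]{LS1}, for fixed $s>2/h$,
\[
\sum_{\chi\in\operatorname{Irr}G(\F_q)}\chi(1)^{-s}\to1\quad\text{as}\quad q\to\infty.
\]
Our assumption says that $m-2>2/h$. Hence
\[
|X(\F_q)|=(1+o(1))\,q^{(m-1)d}.
\]
By the Lang--Weil estimate, $X$ has dimension $(m-1)d$ over $\overline{\F}_p$, with only one component of that dimension. Smaller components do not exist, so $X$ is irreducible. This holds for all $p$, and so it holds in characteristic zero by spreading out. By Lemma \ref{smooth}, $X$ is reduced.

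Now let $G=SL_2$ and $m=3$, so that $X=\{[a,b]=c^2\}$. Put $t=\tr c$. Then $c^2=tc-1$. On the open set $X^\circ$ where $t\ne0$, we have $c=t^{-1}(1+[a,b])$. This identifies $X^\circ$ with the scheme
\[
\{(a,b,t)\in SL_2^2\times\mathbb G_m:\ t^2=2+\tr[a,b]\}.
\]
Indeed, given such a triple, the matrix $t^{-1}(1+[a,b])$ has determinant $1$ and trace $t$, so its square is $[a,b]$.

The function $2+\tr[a,b]$ is not a square in the normal domain $k[SL_2^2]$. For on the line
\[
a=\begin{pmatrix}v&0\\0&v^{-1}\end{pmatrix},\qquad b=\begin{pmatrix}1&y\\1&1+y\end{pmatrix},
\]
with $v^2\ne1$ fixed, it equals $4-(v-v^{-1})^2y$, which has degree one in $y$. So $X^\circ$ is non-empty and integral, of dimension $6$, in every characteristic.

Where $t=0$ we have $c^2=-1$. So the complement of $X^\circ$ is the product of the set $\{[a,b]=-1\}$ and the irreducible surface $\{\tr c=0\}$.

Let $\operatorname{char}k\ne2$. The equation $[a,b]=-1$ makes $a$ conjugate to $-a$, so $\tr a=0$. It also confines $b$ to a coset of the one-dimensional centralizer of $a$. The complement of $X^\circ$ thus has dimension at most $5$, and contains no component. Hence $X$ is integral.

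Let $\operatorname{char}k=2$. Now the equation says that $a$ and $b$ commute. The commuting pairs with $\tr a\ne0$ form an irreducible set of dimension $4$. Those with $\tr a=0$ form a set of dimension $3$. So $X$ has exactly one more component, of dimension $6$. That component contains the point $(a,1,c)$ with $a\ne1$ diagonal and $c=x_\alpha(1)$. At this point, the images of the differentials of the commutator map and of the squaring map are $(\Ad a-1)\g$ and $(\Ad c+1)\g=(\Ad c-1)\g$. They span $\g$, by the computation in Lemma \ref{smooth}. So $X$ is smooth there, and $X$ is reduced. \qed

\section{Proof of Proposition \ref{small}}

Fix a simple root $\alpha$. Since $G$ is simply connected, the coroot $\alpha^\vee:\mathbb G_m\to T$ is injective.

{\em The projective plane.} The ring $S=\cS_G(\Z/2;\Z)$ is a quotient of $\Z[G]^G=\Z[T]^W$ in which the functions $f(x^2)$, for $f\in\Z[T]^W$, become constants. These functions form a Noetherian ring over which $\Z[T]$ is finite. So $S$ is a finitely generated abelian group. The representations sending the generator to $1$ and to $\alpha^\vee(-1)$ give two different homomorphisms $S\to\Q$. So $S$ has rank at least $2$.

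Thus $S\otimes K$ has finite dimension at least $2$, and it has a $K$-algebra homomorphism onto $K$. It is not a field, and hence not a domain.

{\em The Klein bottle.} Let $\pi=\langle a,b\mid bab^{-1}=a^{-1}\rangle$, and suppose that $\cS_G(\pi;K)$ is a domain. The elements $a$ and $b^2$ commute. By Theorem \ref{torus-k}, which descends from $\overline K$ to $K$, they give a homomorphism
\[
K[T\times T]^W\to\cS_G(\pi;K).
\]
Its image $S'$ is a finitely generated domain. Conjugation by $b$ shows that $f(a,b^2)=f(a^{-1},b^2)$ for all $f\in K[G^2]^G$. So each geometric point of $\operatorname{Spec}S'$ comes from a pair $(s,t)$ with $ws=s^{-1}$ and $wt=t$ for some $w\in W$. The multiplicities of the eigenvalues $-1$ and $1$ of $w$ add up to at most $\dim T$. Hence $\dim S'\le\dim T$.

The representations $(a,b)=(1,t)$, for $t\in T$, define a homomorphism $S'\to K[T]$. The ring $K[T]$ is finite over its image, so the image has dimension $\dim T$. Since $S'$ is a domain, the homomorphism is injective. It follows that $f(a)=f(1)$ in $\cS_G(\pi;K)$ for every class function $f$.

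On the other hand, let $n_\alpha$ represent the reflection in $\alpha$. Then $(a,b)=(\alpha^\vee(v),n_\alpha)$ is a representation over $K[v^{\pm1}]$. Some $f(\alpha^\vee(v))$ is non-constant, because $T\to T/W$ is finite. This is a contradiction. \qed

\begin{thebibliography}{RBC}

\bibitem[Ba]{Ba} J. W. Barrett, Skein spaces and spin structures, {\em Math. Proc. Cambridge Philos. Soc.} 126 (1999), 267--275.

\bibitem[BC]{BC} V. V. Benyash-Krivets, V. I. Chernousov, Representation varieties of the fundamental groups of non-orientable surfaces, {\em Sb. Math.} 188 (1997), 997--1039.

\bibitem[Be]{Be} R. Bezrukavnikov, Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone, {\em Represent. Theory} 7 (2003), 1--18.

\bibitem[CM]{CM} L. Charles, J. March\'e, Multicurves and regular functions on the representation variety of a surface in $SU(2)$, {\em Comment. Math. Helv.} 87 (2012), 409--431.

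\bibitem[Do]{Do} S. Donkin, Invariants of several matrices, {\em Invent. Math.} 110 (1992), 389--401.

\bibitem[EM]{EM} K. Emerson, S. Morel, Comparison of different definitions of pseudocharacters, arXiv:2310.03869.

\bibitem[FS]{FS} L. Fargues, P. Scholze, Geometrization of the local Langlands correspondence, arXiv:2102.13459.

\bibitem[HL]{HL} D. Halpern-Leistner, The derived category of a GIT quotient, {\em J. Amer. Math. Soc.} 28 (2015), 871--912.

\bibitem[Ja]{Ja} J. C. Jantzen, {\em Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[La]{La} V. Lafforgue, Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale, {\em J. Amer. Math. Soc.} 31 (2018), 719--891.

\bibitem[LNY]{LNY} P. Li, D. Nadler, Z. Yun, Functions on the commuting stack via Langlands duality, arXiv:2301.02618.

\bibitem[LS1]{LS1} M. W. Liebeck, A. Shalev, Character degrees and random walks in finite groups of Lie type, {\em Proc. London Math. Soc.} 90 (2005), 61--86.

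\bibitem[LS2]{LS2} M. W. Liebeck, A. Shalev, Fuchsian groups, finite simple groups and representation varieties, {\em Invent. Math.} 159 (2005), 317--367.

\bibitem[Pe]{Pe} J. Peng, Division algebras for quantized character varieties and higher-rank skein unicity on closed surfaces, arXiv:2612.37464.

\bibitem[PS1]{PS1} J. H. Przytycki, A. S. Sikora, On skein algebras and $Sl_2(\C)$-character varieties, {\em Topology} 39 (2000), 115--148.

\bibitem[PS2]{PS2} J. H. Przytycki, A. S. Sikora, Skein algebras of surfaces, arXiv:1602.07402.

\bibitem[Qu]{Qu} J. Quast, Deformations of $G$-valued pseudocharacters, arXiv:2310.14886.

\bibitem[RBC]{RBC} A. S. Rapinchuk, V. V. Benyash-Krivets, V. I. Chernousov, Representation varieties of the fundamental groups of compact orientable surfaces, {\em Israel J. Math.} 93 (1996), 29--71.

\bibitem[SY]{SY} J. Sempliner, X. Yang, On the normality of the commuting scheme, arXiv:2609.27360.

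\bibitem[Se]{Se} C. S. Seshadri, Geometric reductivity over arbitrary base, {\em Adv. Math.} 26 (1977), 225--274.

\bibitem[Si1]{Si1} A. S. Sikora, $SL_n$-character varieties as spaces of graphs, {\em Trans. Amer. Math. Soc.} 353 (2001), 2773--2804.

\bibitem[Si2]{Si2} A. S. Sikora, Character varieties, {\em Trans. Amer. Math. Soc.} 364 (2012), 5173--5208.

\bibitem[SV]{SV} \v S. \v Spenko, M. Van den Bergh, Semi-orthogonal decompositions of GIT quotient stacks, {\em Selecta Math.} 27 (2021).

\bibitem[St1]{St1} R. Steinberg, Regular elements of semisimple algebraic groups, {\em Publ. Math. IH\'ES} 25 (1965), 49--80.

\bibitem[St2]{St2} R. Steinberg, On a theorem of Pittie, {\em Topology} 14 (1975), 173--177.

\end{thebibliography}

\end{document}
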